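\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\rhat}{\hat r}
\newcommand{\ee}{\mathrm e}

\title{A short proof that tight paths have linear size-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Letzter, Pokrovskiy and Yepremyan proved that, for all fixed $r$ and $s$, some $r$-uniform hypergraph with $O(n)$ edges contains a monochromatic tight path on $n$ vertices however its edges are coloured with $s$ colours. We give a short proof of this theorem, with an explicit constant. The only result it assumes is Ramsey's theorem.
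\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem \cite{Ramsey} states that for all positive integers $r,s,k$ there is an $m$ such that, whenever the $r$-subsets of an $m$-set are coloured with $s$ colours, some $k$-set has all its $r$-subsets in one colour. We write $R^{(r)}_s(k)$ for the least such $m$. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} proposed measuring the host by its edges rather than its vertices. For an $r$-uniform hypergraph $\G$, the \emph{$s$-colour size-Ramsey number} $\rhat_s(\G)$ is the least number of edges in an $r$-uniform hypergraph $\HH$ that contains a monochromatic copy of $\G$ under each $s$-colouring of its edges.

For graphs, Beck \cite{Beck} discovered that the size-Ramsey number of a path grows only linearly with its length. Linear bounds were later found for bounded degree trees by Friedman and Pippenger \cite{FP}, for cycles by Haxell, Kohayakawa and {\L}uczak \cite{HKL}, and for powers of paths in \cite{CJKMMRR,HJKMR}. On the other hand, R\"odl and Szemer\'edi \cite{RS} showed that bounded degree alone does not guarantee a linear bound.

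The \emph{tight path} $P_n^{(r)}$ has vertices $1,\dots,n$, and its edges are the intervals of $r$ vertices. Dudek, La Fleur, Mubayi and R\"odl \cite{DLMR} asked whether Beck's theorem extends to it. Lu and Wang \cite{LW} obtained the bound $O((n\log n)^{r/2})$, and Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP} gave a positive answer for $r=3$ and two colours. The question was settled in full by Letzter, Pokrovskiy and Yepremyan \cite{LPY21,LPY25}. Our purpose is to give a short proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
For all integers $r,s\ge1$ we have $\rhat_s\big(P_n^{(r)}\big)=O(n)$. More precisely, if $m=R_s^{(r)}(2r)$ and $d=16s\binom{m}{2r}$, then for every $n\ge2$,
\[
  \rhat_s\big(P_n^{(r)}\big)\le 4\binom mr d^{\,m+1}\,n .
\]
\end{theorem}

The proof in \cite{LPY25}, which is the simplest earlier one we know of, works in a blow-up of a power of an expander. It attaches an ordered tree to each vertex and makes these trees taller over many rounds. It needs a Ramsey theorem for ordered forests, a mechanism for joining short tight walks, and a final step that turns a walk into a path. We need none of these. With a different host, a single use of the pigeonhole principle reduces the problem to finding an ordinary path in a graph.

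Several of our ingredients have appeared before. The idea of passing between small sets of vertices whose unions are monochromatic cliques is taken from \cite[Section~4.3]{LPY25} and the `connectors' of \cite{LPY21}. Applying Ramsey's theorem to many small sets and then averaging is a standard device, used recently for complete hosts by Dragani\'c and Sudakov \cite{DS}. A close precedent for graphs is the theorem of Horn, Milans and R\"odl \cite{HMR} that clique blow-ups of bounded degree trees have Ramsey hosts of bounded maximum degree. Their theorem concerns the degree of the host and not its size, but as we recall it, their proof also finds monochromatic cliques along paths and averages over their positions. We claim no priority for that idea.

\section{Proof overview}\label{sec:overview}

We start from a bipartite graph $G$ with $O(n)$ vertices, which is a union of $d$ perfect matchings, and in which any $16/d$ fraction of the edges contains a path on $n$ vertices. We take $m$ layers of vertices and place a copy of $G$ between every two consecutive layers. The host hypergraph has a clique on each path that runs from the first layer to the last. We call these paths \emph{threads}.

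In any colouring, each thread contains a monochromatic clique on $2r$ vertices. For a positive fraction of the threads, this clique has the same colour and occupies the same layers. Choose a gap between consecutive layers that has $r$ of these layers on each side. By averaging, we may fix the matching used in every \emph{other} gap while keeping the same fraction of threads.

The fixed matchings split each side of the chosen gap into vertex-disjoint paths. So each vertex of the copy of $G$ in this gap has its own block of $r$ vertices, and the blocks are pairwise disjoint. For a positive fraction of the edges of $G$, the two blocks at the ends together form a clique in our colour. A long path made of such edges gives a long monochromatic tight path.

Section~\ref{sec:graph} constructs $G$, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Long paths in unions of random matchings}\label{sec:graph}

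Given permutations $\pi_1,\dots,\pi_d$ of $[N]=\{1,\dots,N\}$, let $G(\pi_1,\dots,\pi_d)$ be the following bipartite multigraph. Its left and right sides are disjoint copies of $[N]$, and each pair $(x,a)\in[N]\times[d]$ is an edge, joining $x$ on the left to $\pi_a(x)$ on the right. Parallel edges are counted separately throughout.

The next lemma is a form of the density version of Beck's theorem (see \cite{Beck} and Alon and Chung \cite{AC}). We prove it by two standard tools, local sparsity and depth-first search, which are used in similar ways in \cite{BKS,Kriv}.

\begin{lemma}\label{lem:graph}
Let $d,n\ge1$ be integers and let $N=4d^2n$. There are permutations $\pi_1,\dots,\pi_d$ of $[N]$ such that every subgraph of $G=G(\pi_1,\dots,\pi_d)$ with at least $16N$ edges contains a path on $n$ vertices.
\end{lemma}

\begin{proof}
We first find permutations for which
\begin{equation}\label{eq:sparse}
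  \text{every set of at most $2n$ vertices of $G$ spans fewer than $8n$ edges.}
\end{equation}
Choose the permutations independently and uniformly at random. If \eqref{eq:sparse} fails, then there are sets $A,B\subseteq[N]$ of size $2n$ and a set $S\subseteq A\times[d]$ of size $8n$ such that $\pi_a(x)\in B$ for all $(x,a)\in S$. A random permutation sends $j$ given points into $B$ with probability $\binom{2n}{j}/\binom Nj\le(2n/N)^j$. Using $\binom uv\le(\ee u/v)^v$, we see that \eqref{eq:sparse} fails with probability at most
\[
  \binom{N}{2n}^{2}\binom{2dn}{8n}\Big(\frac{2n}{N}\Big)^{8n}
  \le (2\ee d^2)^{4n}\Big(\frac{\ee d}{4}\Big)^{8n}\Big(\frac1{2d^2}\Big)^{8n}
  =\Big(\frac{\ee^3}{32}\Big)^{4n}<1 .
\]
Fix permutations satisfying \eqref{eq:sparse}.

Let $G'$ be a subgraph of $G$ with no path on $n$ vertices. We may assume that it includes all $2N$ vertices. Run a depth-first search on $G'$: if the top vertex of the stack has an unvisited neighbour, push one such neighbour, and otherwise pop the top vertex; whenever the stack is empty, push any unvisited vertex. The stack always forms a path, so it always has fewer than $n$ vertices.

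List the vertices in the order in which they are pushed, and cut this list into $2N/n$ intervals $J_1,J_2,\dots$ of $n$ vertices each. Let $W_i$ consist of $J_i$ together with the vertices on the stack just before the first vertex of $J_i$ is pushed. Then $|W_i|<2n$. Consider an edge $uv$ of $G'$, where $u$ is pushed before $v$ and $v\in J_i$. Since $u$ cannot be popped while $v$ is unvisited, we have $u\in W_i$. Thus every edge of $G'$ lies inside some $W_i$. By \eqref{eq:sparse}, $G'$ has fewer than $(2N/n)\cdot8n=16N$ edges.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ and $d$ be as in the statement, and take $N=4d^2n$, the permutations $\pi_1,\dots,\pi_d$ and the multigraph $G$ from Lemma~\ref{lem:graph}.

\medskip\noindent\textbf{The host.}
A \emph{thread} is a sequence $(x_1,a_1,x_2,\dots,a_{m-1},x_m)$, with $x_i\in[N]$ and $a_i\in[d]$, such that
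\begin{equation}\label{eq:thread}
  x_{i+1}=\pi_{a_i}(x_i)
\end{equation}
for all $i\in[m-1]$. Its \emph{vertices} are the $m$ pairs $(x_1,1),\dots,(x_m,m)$. There are exactly $Nd^{m-1}$ threads. Let $\HH$ be the hypergraph on $[N]\times[m]$ whose edges are the $r$-sets of vertices that lie in a common thread. Then
\[
  e(\HH)\le\binom mr Nd^{m-1}=4\binom mr d^{\,m+1}n .
\]
Fix an $s$-colouring of the edges of $\HH$. We shall find a monochromatic copy of $P_n^{(r)}$.

\medskip\noindent\textbf{Many threads with the same label.}
The vertices of a thread form a clique in $\HH$. So, by the choice of $m$, for each thread we can pick a colour $c$ and a set $I\subseteq[m]$ of size $2r$ such that all $r$-subsets of $\{(x_i,i):i\in I\}$ have colour $c$. Let $t$ be the $r$-th smallest element of $I$, and note that $t<m$. Give the thread the \emph{label}
\[
  \big(c,\ I,\ (a_i)_{i\ne t}\big).
\]
As $I$ determines $t$, there are at most $s\binom m{2r}d^{m-2}=d^{m-1}/16$ labels. Hence some label is given to at least $16N$ threads. Call these threads \emph{good}. From now on $c$, $I$, $t$ and $(a_i)_{i\neq t}$ are those of this label.

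\medskip\noindent\textbf{Disjoint blocks.}
With $(a_i)_{i\ne t}$ fixed, the equations \eqref{eq:thread} for $i\neq t$ express each of $x_1,\dots,x_t$ as a bijective function of $x_t$, and each of $x_{t+1},\dots,x_m$ as a bijective function of $x_{t+1}$. In other words, there are permutations $\sigma_1,\dots,\sigma_m$ of $[N]$ such that every good thread satisfies
\begin{equation}\label{eq:sigma}
  x_i=\sigma_i(x_t)\ \text{ for } i\le t,
  \qquad
  x_i=\sigma_i(x_{t+1})\ \text{ for } i>t .
\end{equation}
To each left vertex $x$ and each right vertex $y$ of $G$ assign the \emph{blocks}
\[
  L(x)=\{(\sigma_i(x),i): i\in I,\ i\le t\},
  \qquad
  R(y)=\{(\sigma_i(y),i): i\in I,\ i>t\}.
\]
Each block has $r$ vertices. The $2N$ blocks are pairwise disjoint, because every $\sigma_i$ is injective, and left and right blocks use different values of $i$.

\medskip\noindent\textbf{The tight path.}
To each good thread associate the edge $(x_t,a_t)$ of $G$, which joins $x_t$ on the left to $x_{t+1}$ on the right. This edge and the label determine the thread, so we obtain at least $16N$ distinct edges of $G$. For each of them, \eqref{eq:sigma} gives
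\[
  L(x_t)\cup R(x_{t+1})=\{(x_i,i):i\in I\},
\]
and all $r$-subsets of this set are edges of colour $c$.

By Lemma~\ref{lem:graph}, these edges of $G$ contain a path $v_1\dots v_n$. Write down the vertices in the block of $v_1$, then those in the block of $v_2$, and so on, using any order within each block. The result is a sequence of $rn\ge n$ distinct vertices of $\HH$. Any $r$ consecutive terms lie in the union of the blocks of $v_j$ and $v_{j+1}$ for some $j$, and so form an edge of colour $c$. The first $n$ terms give the required tight path.
\end{proof}

\section{Conclusion}\label{sec:conc}

The size of the blocks played no special role. For any fixed $k\ge r$, take $m=R_s^{(r)}(2k)$ and $d=16s\binom m{2k}$, let $I$ have size $2k$, and let $t$ be its $k$-th smallest element. The same proof then gives $kn$ distinct vertices in a row, with every $r$-subset of any $k+1$ consecutive vertices being an edge of one fixed colour. So it also shows that powers of tight paths have linear size-Ramsey numbers. This was first proved in \cite{LPY21}, and for $r=2$ in \cite{CJKMMRR,HJKMR}.

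The constant in Theorem~\ref{thm:main} is more than exponential in a hypergraph Ramsey number, whereas the lower bounds of Winter \cite{Winter} and of Bal, DeBiasio and Lo \cite{BDL} are, for fixed $r$, at most polynomial in $s$. Our argument, which relies on monochromatic cliques, does not seem able to decide the following.

\begin{question}
For fixed $r\ge3$, is there a constant $C$ such that $\rhat_s\big(P_n^{(r)}\big)\le s^Cn$ for all $s\ge2$ and all $n$?
\end{question}

\end{document}
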